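\documentclass[aip,pre,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Delay law and stability of the synchronous patterns of layered metronomes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Metronomes on two stacked boards display several synchronous patterns, among them the in-phase delay synchronization (IPDS) state, in which each layer is in step and one layer leads the other. These patterns have so far been known from experiments and simulations. Here we derive them from the mechanical model, for light pendulums with small amplitudes and any ratio of coupling to damping. For two boards of masses $M_1,M_2$ with mutual friction $c$ on a frictionless floor, the amplitude equations have an exact IPDS solution whose delay obeys $\sin\delta=\omega(M_1-M_2)/2c$, with $\omega$ the pendulum frequency. Its stability is decided by one explicit inequality, which gives a single friction threshold. The delays are also obtained for any number of layers at large friction. The splay, generalized splay and anti-phase states are shown to form one invariant torus. This torus is stable on every stack driven above its resonances if and only if the shear $q$ of the metronome satisfies $0\le q\le2\sqrt2$. The passage back to the mechanical model, with its discontinuous escapement, is proved. Finally, in the amplitude equations for heavy boards, a matrix inequality guarantees that the torus attracts almost every running initial state.
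\end{abstract}
\maketitle

\section{Introduction}

Self-sustained oscillators that share a medium tend to adjust their rhythms, and the resulting pattern depends as much on the medium as on the oscillators \cite{PRK,Blekhman}. Pendulum clocks and metronomes are a good test of this idea, because their medium is a mechanical support whose response can be calculated.

For two pendulums on one support, the theory is well developed. Bennett \emph{et al.} explained the anti-phase synchronization (APS) seen by Huygens \cite{Bennett}, and Pantaleone explained the in-phase synchronization (IPS) of metronomes on a rolling board \cite{Pantaleone}. Dil\~ao gave conditions for APS on an elastic support \cite{Dilao}. Jovanovic and Koshkin proved existence and stability conditions for van der Pol escapements \cite{JK}. More recently, Goldsztein \emph{et al.} obtained stability diagrams for an impulsive escapement and treated Coulomb friction \cite{GNS,Coulomb}, and Kato and Kori added oscillation quenching to the diagram \cite{KK}.

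With more oscillators, further patterns appear. Czolczynski \emph{et al.} found clusters of clocks on one beam \cite{Czol}, and Martens \emph{et al.} found chimeras on two swings joined by a spring \cite{Martens}. For abstract models with a single mean field, states with zero mean field have been analyzed in detail \cite{HR,WS,Berner}.

Zhang, Yu and Wang placed two metronomes on each of two stacked boards \cite{ZYW}. Besides APS and IPS, they reported the splay synchronization (SS) state, the generalized splay synchronization (GSS) state and a new pattern, the IPDS state. They located the transitions numerically for one set of parameters and left the stability analysis for later work. To our knowledge, no theory says what fixes the delay, why IPDS needs a minimum friction, or which GSS states are stable. In the present study we answer these questions, and we allow any number of layers.

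The paper proceeds as follows. Section II presents the model and justifies its reduction to amplitude equations. Section III treats the existence and stability of the patterns. Section IV deals with transitions and basins and compares the formulas with Ref.~\cite{ZYW}. Section V contains the discussion and conclusion.

\section{Theoretical model and reduction technique}

We consider $L\ge2$ stacked boards with two identical pendulums on each. The units of mass, length and time are the pendulum mass $m$, its length $l$ and $1/\omega=\sqrt{l/g}$. Let $x_a$ be the position of board $a$ and $\phi_{aj}$, $j=1,2$, the pendulum angles. The equations of motion are
\begin{equation}\label{model}
\begin{split}
&\ddot\phi_{aj}+\nu\dot\phi_{aj}+\sin\phi_{aj}+\ddot x_a\cos\phi_{aj}=d\,E_{aj},\\
&(M\ddot x+C\dot x+Kx)_a+\frac{d^2}{dt^2}\left(\sin\phi_{a1}+\sin\phi_{a2}\right)=0 .
\end{split}
\end{equation}
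The escapement is $E_{aj}=\mathrm{sign}\,\phi_{aj}$ when $|\phi_{aj}|<\gamma$ and $\phi_{aj}\dot\phi_{aj}>0$, and $E_{aj}=0$ otherwise. The diagonal matrix $M$ holds the layer masses $M_a$, pendulums included. The symmetric friction and stiffness matrices are defined by
\[
x^TCx=\sum_a c_a(x_a-x_{a-1})^2,\qquad x^TKx=\sum_a k_a(x_a-x_{a-1})^2,\qquad x_0=0 .
\]
We assume $k_a\ge0$, $c_a>0$ for $a\ge2$, and either $c_1>0$ or $c_1=k_1=0$. For $L=2$ this is Eq.~(3) of Ref.~\cite{ZYW}.

Only the relative velocities at the dampers and the extensions of the springs enter Eq.~(\ref{model}), so we take these as the board state $\xi$. The free motion of the boards, $\dot\xi=B\xi$, loses energy until $\xi=0$. Hence all eigenvalues of $B$ have negative real parts.

We use a weakly nonlinear scaling similar to that of Ref.~\cite{GNS},
\begin{equation}\label{scale}
\nu\to\epsilon\nu,\quad \gamma\to\epsilon^{1/2}\gamma,\quad d\to\epsilon^{3/2}d,\quad (M,C,K)\to(M,C,K)/\epsilon ,
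\end{equation}
with $\epsilon$ small. The coupling and the damping are then of the same order, and their ratio is unrestricted.

Put $z=(\dot\phi+i\phi)e^{-it}$ for each pendulum, so that $\phi=\im(ze^{it})$ and $\dot z=(\ddot\phi+\phi)e^{-it}$. Let $A=|z|>\gamma$ and $w=\sqrt{1-\gamma^2/A^2}$. Averaged over a cycle, the terms $-\nu\dot\phi$, $\phi^3/6$ and $dE$ contribute to $\dot z/z$ the amounts $-\nu/2$, $-iA^2/16$ and $(d/\pi A)[\gamma/A-i(1-w)]$. Their sum is
\begin{equation}
f(A)=\frac\nu2\left(\frac{A_*^2}{A^2}-1\right)-i\left[\frac{A^2}{16}+\frac{d(1-w)}{\pi A}\right],\qquad A_*^2=\frac{2d\gamma}{\pi\nu}.
\end{equation}
We assume throughout that the free amplitude $A_*$ exceeds $\gamma$.

With $s_a=(z_{a1}+z_{a2})/2$, the boards respond as $x=\im(Xe^{it})$, where $(K-M+iC)X=2s$. The term $-\ddot x$ adds $X/2i$ to $\dot z$. We arrive at the amplitude equations
\begin{equation}\label{amp}
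\dot z_{aj}=f(|z_{aj}|)z_{aj}-(Ys)_a,\qquad Y=Z^{-1},\qquad Z=C+i(M-K).
\end{equation}
Here $Z$ is the impedance matrix of the stack, which is invertible under our assumptions. Equation (\ref{amp}) keeps its form under the scaling (\ref{scale}) if $z$ is measured in units of $\epsilon^{1/2}$ and time in units of $1/\epsilon$.

The linearizations below involve
\begin{equation}\label{G}
G=Af'(A)=-\nu_A+i\sigma,\qquad \nu_A=\frac{\nu A_*^2}{A^2},\qquad
\sigma(A)=-\frac{A^2}{8}+\frac{d}{\pi A}\left(\frac1w+1-2w\right).
\end{equation}
The \emph{shear} $q=\sigma(A_*)/\nu$ measures how the frequency of one metronome depends on its amplitude. As for other networks of identical units \cite{PC}, the linearizations often split into blocks of one form. Here that form is $\dot\zeta=\kappa\zeta+G\,\re\zeta$ with $\zeta,\kappa\in\mathbb C$. As a real $2\times2$ system, such a block has
\begin{equation}\label{block}
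\mathrm{tr}=2\re\kappa-\nu_A,\qquad \det=|\kappa|^2+\re(\bar\kappa G).
\end{equation}
For $\kappa=0$ its eigenvalues are $0$ and $-\nu_A$.

The smooth averaging theorem does not apply directly to Eq.~(\ref{model}). The escapement is discontinuous, and in the patterns of interest several escapements switch at the same instant. The following lemma fills this gap. By a \emph{locked state} we mean a solution $z^0e^{i\Omega t}$ of Eq.~(\ref{amp}) with all amplitudes above $\gamma$. Its real Jacobian in the co-rotating frame is denoted by $J$.

\textbf{Lemma.} \emph{(i) If zero is an algebraically simple eigenvalue of $J$, then for small $\epsilon$ Eq.~(\ref{model}) has a locally unique periodic orbit whose rescaled amplitudes tend to $z^0$ and whose frequency is $1+\epsilon\Omega+o(\epsilon)$. (ii) For any family of periodic orbits with these limits, the Floquet multipliers are $1+2\pi\epsilon\Lambda+o(\epsilon)$, with $\Lambda$ running over the eigenvalues of $J$, together with multipliers that tend to the eigenvalues of $e^{2\pi B}$.}

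\emph{Proof.} Rescale $\phi$ by $\epsilon^{1/2}$ and $x$ by $\epsilon^{3/2}$, and solve Eq.~(\ref{model}) for the accelerations. Let $\eta$ be $\xi$ minus its periodic linear response to the current $z$. Then
\[
\dot z=\epsilon F_1,\qquad \dot\eta=B\eta+\epsilon F_2,
\]
where $F_1,F_2$ are smooth in $(z,\eta,t,\epsilon)$ and affine in the switches $E_{aj}$. At $\epsilon=0$, the function $F_1$ is affine in $\eta$ with a coefficient independent of $z$. Its mean at $\eta=0$ is the right side $F(z)$ of Eq.~(\ref{amp}).

Choose the origin of time so that no pendulum starts at $0$ or $\pm\gamma$. In a time $T$ near $2\pi$, each escapement switches four times, at transversal crossings of these levels. Regard the switching times $\tau_k$ first as free parameters. The derivative of the final state with respect to $\tau_k$ is, up to sign, the jump of the vector field carried forward by the variational equation. Since the field is affine in the switches, this jump does not depend on the other switches. The derivative is therefore continuous, even where several $\tau_k$ coincide.

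The jumps affect only accelerations, so the angles are $C^1$ in $t$, the $\tau_k$ and the initial data. The crossing conditions that determine the $\tau_k$ have Jacobian $\mathrm{diag}(\dot\phi(\tau_k))+O(\epsilon)$, which is invertible. The true switching times are thus $C^1$ functions of the initial data, and the time-$T$ map is
\begin{equation}\label{map}
(z,\eta)\mapsto\left(e^{iT}(z+\epsilon P_1),\ e^{TB}\eta+\epsilon P_2\right).
\end{equation}
The functions $P_1,P_2$ and their first derivatives in $(z,\eta,T)$ are continuous up to $\epsilon=0$. At $(T,\epsilon)=(2\pi,0)$ we have $P_1=2\pi F(z)+Q\eta$ with a constant real-linear map $Q$.

Set $T=2\pi/(1+\epsilon\Omega')$ and divide the $z$ part of the fixed-point equation by $2\pi\epsilon$. At $\epsilon=0$ the equations reduce to $\eta=0$ and $F(z)=i\Omega'z$. With one phase condition added, their Jacobian in $(z,\eta,\Omega')$ is invertible when zero is a simple eigenvalue of $J$. The implicit function theorem gives (i).

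The derivative of the map (\ref{map}) has diagonal blocks $I+2\pi\epsilon J+o(\epsilon)$ and $e^{2\pi B}+o(1)$, and off-diagonal blocks $O(\epsilon)$. Since $I-e^{2\pi B}$ is invertible, elimination of $\eta$ changes the first block only by $O(\epsilon^2)$ for multipliers near $1$. This gives (ii). \hfill$\square$

Nonlinear stability follows in the usual way. Suppose that a $C^1$ map has a $C^1$ manifold of fixed points and that the normal multipliers lie inside the unit circle. In adapted coordinates, each iteration shrinks the distance to the manifold by a fixed factor and moves the base point by at most a constant times that distance. Nearby orbits therefore converge exponentially to a point of the manifold. We apply this to the map (\ref{map}), the manifold being a periodic orbit or a torus of them.

\section{Analytical results}

We start with the SS, GSS and APS states. By the Lemma with $Y=0$, a metronome on a fixed support has a stable periodic motion $\Phi(t)$. For arbitrary shifts $t_a$,
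\begin{equation}\label{torus}
\phi_{a1}=-\phi_{a2}=\Phi(t+t_a),\qquad x=0
\end{equation}
solves Eq.~(\ref{model}) exactly, because the forces on each board cancel. We call these \emph{balanced states}. They fill an $L$-dimensional torus. For two layers, offsets of a quarter period are SS, offsets of zero or half a period are APS, and all others are GSS.

\textbf{Result 1.} \emph{Let $c_1>0$ and let $M-K$ be positive semidefinite, as it always is without springs. If}
\begin{equation}\label{window}
0\le q\le2\sqrt2 ,
\end{equation}
\emph{then for small $\epsilon$ the whole torus (\ref{torus}) is stable, and every nearby solution of Eq.~(\ref{model}) converges exponentially to a balanced state. This holds for all $L$, masses and frictions. For every $q$ outside the range (\ref{window}), some two-layer stack of this class has a linearly unstable balanced state.}

\emph{Proof.} In the co-rotating frame a balanced state is $z_{a1}=-z_{a2}=A_*e^{i\theta_a}$. Perturbations of $z_{a1}-z_{a2}$ do not move the boards, and give the eigenvalues $0$ and $-\nu$, each $L$ times. The sums obey
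\[
\dot s=-(Y+\mu)s-\mu U\bar s,\qquad \mu=\frac\nu2(1-iq),\qquad U=\mathrm{diag}(e^{2i\theta_a}).
\]
An eigenvalue $\Lambda$ of this real-linear system has vectors $v,u\in\mathbb C^L$, not both zero, with
\begin{equation}\label{eig}
(\Lambda+\mu+Y)v=-\mu Uu,\qquad (\Lambda+\bar\mu+\bar Y)u=-\bar\mu U^\dagger v .
\end{equation}
If either vector vanished, so would the other. Take the scalar products with $v$ and $u$, respectively, and multiply the results:
\begin{equation}\label{prod}
(\Lambda+\mu+y_1)(\Lambda+\bar\mu+\bar y_2)=|\mu|^2\frac{|v^\dagger Uu|^2}{|v|^2|u|^2}\in\left[0,|\mu|^2\right].
\end{equation}
Here $y_1=v^\dagger Yv/|v|^2$, and $y_2$ is the same quotient for $\bar u$. Writing $v=Zp$ gives
\begin{equation}\label{range}
v^\dagger Yv=p^\dagger Cp-i\,p^\dagger(M-K)p ,
\end{equation}
so $\re y_k>0$ and $\im y_k\le0$.

Suppose that $\re\Lambda\ge0$. In units of $\nu/2$, the two factors in Eq.~(\ref{prod}) are $\alpha_1+i(\chi-b_1)$ and $\alpha_2+i(\chi+b_2)$, where $\chi=2\im\Lambda/\nu$, $\alpha_k>1$ and $b_k\ge q\ge0$. Their product is real, which forces
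\[
\frac{b_1-\chi}{\alpha_1}=\frac{b_2+\chi}{\alpha_2}=\frac{b_1+b_2}{\alpha_1+\alpha_2}.
\]
Let $R\ge1$ be the ratio of the larger $\alpha_k$ to the smaller, so that $\alpha_1\alpha_2>R$. The product is then
\[
\alpha_1\alpha_2\left[1+\frac{(b_1+b_2)^2}{(\alpha_1+\alpha_2)^2}\right]>R+\frac{4q^2R}{(R+1)^2}
=1+q^2+(R-1)\left[1-\frac{q^2(R-1)}{(R+1)^2}\right].
\]
Because $(R+1)^2-8(R-1)=(R-3)^2$, the last bracket is nonnegative for $q^2\le8$. The product thus exceeds $1+q^2$, which contradicts Eq.~(\ref{prod}). Hence $\re\Lambda<0$.

The exact family (\ref{torus}) supplies $L$ multipliers equal to $1$. By the Lemma all others lie inside the unit circle for small $\epsilon$. The estimates are uniform in the offsets, since the torus is compact. This proves stability.

For the converse take $L=2$, $M_1=M_2$ and $c_1=k_1=0$. The instabilities found below persist for small $c_1>0$. If $q<0$, take $k_2=0$ and $\theta_1=\theta_2$. The mode $s\propto(1,1)$ is a block with $\kappa=i/M_1$. Its determinant $M_1^{-2}+q\nu/M_1$ is negative for large $M_1$.

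If $q>2\sqrt2$, take $k_2=M_1/2$, $c_2=1/(2\nu)$ and the SS state $U=\mathrm{diag}(1,-1)$. The matrix $M-K$ is positive semidefinite, and $Y$ has the eigenvalues $-i/M_1$ on $(1,1)$ and $\nu$ on $(1,-1)$. With $v\propto(1,1)$ and $u\propto(1,-1)$, Eq.~(\ref{eig}) gives
\[
(\Lambda+\mu-i/M_1)(\Lambda+\bar\mu+\nu)=|\mu|^2 .
\]
As $M_1\to\infty$ this becomes $(2\Lambda/\nu+2)^2=2+2iq$. One root has
\[
\re\Lambda=\frac\nu2\left(\sqrt{1+\sqrt{1+q^2}}-2\right),
\]
which is positive exactly when $q^2>8$. \hfill$\square$

The argument extends to any numbers of metronomes per layer. One replaces $Y$ by the matrix with entry $Y_{aa'}/2$ for each pair of metronomes on layers $a,a'$. Then $\re y_k\ge0$ and $\im y_k\le0$, so in the range (\ref{window}) no locked state with vanishing layer sums has an eigenvalue with $\re\Lambda>0$.

We next turn to IPDS. Consider two layers without springs or floor friction, and write
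\[
c=c_2,\qquad \bar M=\frac{M_1+M_2}2,\qquad c_*=\frac{M_1-M_2}2 .
\]
The layers are then interchangeable, so we take $M_1>M_2$.

\textbf{Result 2.} \emph{The locked states of Eq.~(\ref{amp}) with both layers in phase and equal amplitudes are exactly those with $z_{2j}=z_{1j}e^{i\delta}$, $|z_{aj}|=A>\gamma$ and}
\begin{equation}\label{delay}
\sin\delta=\frac{c_*}{c},\qquad A^2=\frac{A_*^2}{1+2r/(\nu|\lambda|^2)},\qquad r=c(1-\cos\delta),\qquad\lambda=r+i\bar M .
\end{equation}
\emph{The branch with $\cos\delta<0$ is always unstable. The branch with $\cos\delta>0$ is stable if}
\begin{equation}\label{Delta}
\Delta=1+\re(\lambda G)=\frac{\bar M^2-r^2}{\bar M^2+r^2}-\nu r-\sigma(A)\bar M
\end{equation}
\emph{is positive, and unstable if it is negative. When it is stable, Eq.~(\ref{model}) has, for $c_1=0$ or small $c_1>0$ and then for small $\epsilon$, an orbitally asymptotically stable periodic solution with $\phi_{a1}=\phi_{a2}$. Its delay tends to $\delta$ as first $\epsilon$ and then $c_1$ tend to zero.}

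\emph{Proof.} If the amplitudes are equal, $f$ is the same on both layers. A locked state must then be an eigenvector $(1,e^{i\delta})$ of
\[
Z=\begin{pmatrix}c+iM_1&-c\\-c&c+iM_2\end{pmatrix}.
\]
The two rows give the eigenvalue as $r+i(M_1-c\sin\delta)$ and $r+i(M_2+c\sin\delta)$. These agree exactly when $\sin\delta=c_*/c$, and the eigenvalue is then $\lambda$. With $h=1/\lambda$, Eq.~(\ref{amp}) reduces to $f(A)-i\Omega=h$. The imaginary part fixes $\Omega$. The real part gives
\begin{equation}\label{nuA}
\nu_A=\nu+2\re h=\nu+2r/|\lambda|^2 ,
\end{equation}
which is the stated amplitude.

Now perturb $z_{aj}$ to $z_{aj}(1+\zeta_{aj})$. In each layer, the difference $\zeta_{a1}-\zeta_{a2}$ is a block with $\kappa=h$. By Eqs.~(\ref{block}) and (\ref{nuA}), its trace is $-\nu$ and its determinant is $|h|^2\Delta$.

The layer averages $\zeta=(\zeta_1,\zeta_2)$ obey $\dot\zeta=(h-\tilde Y)\zeta+G\,\re\zeta$, where $\tilde Y$ is $Y$ conjugated by $\mathrm{diag}(1,e^{i\delta})$. Since $\tilde Y(1,1)^T=h(1,1)^T$, this system is block triangular. The common mode $\zeta_1=\zeta_2$ has $\kappa=0$, with eigenvalues $0$ and $-\nu_A$. The difference $\zeta_2-\zeta_1$ obeys a closed equation with $\kappa=h-1/\lambda'$, where $\lambda'=c(1+\cos\delta)+i\bar M$ is the other eigenvalue of $Z$. The trace of this interlayer block is $-\nu-2\re(1/\lambda')<0$.

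For its determinant, note that
\[
\frac1\kappa=\frac{\lambda\lambda'}{\lambda'-\lambda}=\frac{-M_1M_2+2ic\bar M}{2c\cos\delta}.
\]
It follows that
\[
2c\cos\delta\,\frac{\det}{|\kappa|^2}=2c\cos\delta+\nu_AM_1M_2-2c\sigma\bar M
=2c\Delta-2r+\nu_A(M_1M_2+2cr).
\]
We have $2cr=c_*^2+r^2$ and $M_1M_2=\bar M^2-c_*^2$, so the last parenthesis equals $|\lambda|^2$. Equation (\ref{nuA}) then gives
\begin{equation}\label{identity}
\det=|\kappa|^2\,\frac{2c\Delta+\nu|\lambda|^2}{2c\cos\delta}.
\end{equation}
If $\Delta<0$, the two intralayer blocks are unstable on either branch. If $\Delta\ge0$ and $\cos\delta<0$, the interlayer block is unstable. If $\Delta>0$ and $\cos\delta>0$, all blocks are stable apart from the simple zero of the common phase.

A stable state persists for small $c_1$, because $Y$ depends smoothly on $c_1$. The Lemma carries it over to Eq.~(\ref{model}). Local uniqueness and the exchange symmetry within each layer give $\phi_{a1}=\phi_{a2}$. \hfill$\square$

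In physical units the delay law reads
\begin{equation}\label{physical}
\sin\delta=\frac{\omega(M_1-M_2)}{2c_{x_2}},
\end{equation}
where $c_{x_2}$ is the friction between the boards. The lighter layer leads. The delay does not depend on the escapement, the pendulum damping or the pendulum mass.

An equal-amplitude solution with a sine law is known for two detuned oscillators with direct dissipative coupling \cite{AEK}, and matrices of the form $Z$ occur in anti-parity-time symmetric resonators \cite{antiPT}. In our problem the oscillators are identical, the mismatch lies in the passive boards, and the coupling is the inverse of $Z$. The identity (\ref{identity}) is what reduces the full stability problem to one inequality.

Finally we consider IPS. In the two-layer model without springs, \emph{exact periodic IPS is impossible unless $M_1=M_2$ and $c_1=0$}. This needs no smallness assumption beyond $|\phi|<\pi/2$. Indeed, if all four angles equal one periodic $\phi(t)$, the pendulum equations make $\ddot x_1=\ddot x_2$ periodic, so $\dot x_2-\dot x_1$ is constant. Subtracting the board equations shows that $(M_1-M_2)\ddot x_1+c_1\dot x_1$ is constant. Unless both coefficients vanish, $\ddot x_1$ is then constant. The equation of the upper board makes $d^2\sin\phi/dt^2$ constant as well, so $\phi$ does not oscillate.

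What looks like IPS is therefore IPDS with a small delay. We now compute that delay for any number of layers and any floor friction.

\textbf{Result 3.} \emph{Let $K=0$ and $c_1\ge0$. Put $\bar M=\sum_aM_a/L$ and $\lambda=c_1/L+i\bar M$. Define $A$ by $\nu_A=\nu+2\re(1/\lambda)$, and assume that $A>\gamma$ and $\Delta=1+\re(\lambda G)\ne0$. If $c_{\min}=\min_{a\ge2}c_a$ is large, Eq.~(\ref{amp}) has a locked state with each layer in phase, in which layer $a$ leads layer $a-1$ by}
\begin{equation}\label{profile}
\delta_a=\frac1{c_a}\left[\sum_{n=a}^L(\bar M-M_n)-\frac{(L-a+1)c_1}{L}\,\frac{\im(\lambda G)}{\Delta}\right]+O(c_{\min}^{-2}).
\end{equation}
\emph{It is stable for $\Delta>0$ and unstable for $\Delta<0$. For small $\epsilon$, Eq.~(\ref{model}) has a corresponding periodic orbit with the same stability.}

\emph{Proof.} Let $H=-Ys$. Summing the rows $n\ge a$ of $ZH=-s$ gives
\begin{equation}\label{rows}
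H_a-H_{a-1}=-\frac1{c_a}\sum_{n\ge a}(s_n+iM_nH_n)\quad(a\ge2),\qquad c_1H_1+\sum_n(s_n+iM_nH_n)=0 .
\end{equation}
When all $1/c_a$ with $a\ge2$ vanish, this system has the unique solution $H_a=-h\sum_ns_n/L$, with $h=1/\lambda$. Hence $Y$ is analytic in the $1/c_a$ near zero.

In this limit all metronomes lock at a common value $z$, with $f(A)-i\Omega=h$. The Jacobian consists of one block with $\kappa=0$ and $2L-1$ blocks with $\kappa=h$. The latter have trace $-\nu$ and determinant $|h|^2\Delta$. The implicit function theorem continues the state, with its stability and its exchange symmetry, to small $1/c_a$.

Subtract the locking equations $[f(|s_a|)-i\Omega]s_a=-H_a$ of adjacent layers, and put $\zeta=(s_a-s_{a-1})/z$. To first order, Eq.~(\ref{rows}) yields
\[
\zeta+\lambda G\,\re\zeta=\frac1{c_a}\sum_{n\ge a}(\lambda-iM_n).
\]
The real part gives $\re\zeta=(L-a+1)c_1/(Lc_a\Delta)$. The imaginary part, with $\delta_a=\im\zeta$ to this order, gives Eq.~(\ref{profile}). The Lemma completes the proof. \hfill$\square$

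\section{Pattern transitions and attracting basins}

We first follow the state of Result 2 as the friction varies. On the branch $\cos\delta>0$ we have $r=c_*\tan(\delta/2)$. As $c$ decreases from infinity to $c_*$, the value of $r$ increases from $0$ to $c_*<\bar M$. So $r/|\lambda|^2$ increases and $A$ decreases. By Eq.~(\ref{G}), $\sigma(A)$ then increases, and it diverges if $A$ reaches $\gamma$. Every term of Eq.~(\ref{Delta}) therefore decreases, starting from $\Delta=1-q\nu\bar M$ at infinite friction.

This settles the transition along the branch. \emph{If $q\nu\bar M\ge1$, the state is unstable at every friction. If $q\nu\bar M<1$, there is a single threshold $c_s\ge c_*$ above which it is stable and below which it is unstable or absent.} The threshold is the unique zero of $\Delta$ on the branch if there is one, and the pairs within the layers then split first. Otherwise $c_s=c_*$. In that case the two branches merge at $\delta=\pi/2$, where the eigenvectors of $Z$ coalesce at an exceptional point.

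The formulas can be evaluated for the parameters of Ref.~\cite{ZYW}. These give $m\omega=8.89$ N$\cdot$s/m and
\[
\nu=0.0731,\quad d=0.0617,\quad \gamma=0.0873,\quad A_*=0.216,\quad q=0.25,\quad M_1=22,\quad M_2=12 .
\]
The shear lies in the range (\ref{window}), and $q\nu\bar M=0.31<1$. The theory thus predicts that all balanced states are stable at every friction, and that they coexist with IPDS above a threshold.

With the floor friction neglected, Eq.~(\ref{physical}) requires $c_{x_2}\ge44.5$ N$\cdot$s/m. Equation (\ref{Delta}) gives $\Delta=0.06$ at $r=3.75$ and $\Delta=-0.03$ at $r=4.25$, which places the threshold between $45$ and $46.4$ N$\cdot$s/m. The simulations of Ref.~\cite{ZYW} include a floor friction of $5$ N$\cdot$s/m and reach IPDS above $50.8$ N$\cdot$s/m. The difference is about $10\%$, with no fitted parameter.

With that floor friction included, Eq.~(\ref{profile}) gives $\delta\approx(49\ \mathrm{N{\cdot}s/m})/c_{x_2}$. At $c_{x_2}=400$ N$\cdot$s/m the deflection angles of the two layers then differ by at most about $0.03$ rad. Reference \cite{ZYW} quotes a residual difference of order $10^{-2}$ for the state it calls IPS. According to our results, the passage from IPDS to this state is a smooth decrease of the delay and involves no bifurcation.

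We now turn to the basins. Under the conditions of Result 1, the nearby states that converge to one given balanced orbit lie on its strong stable manifold, which has codimension $L-1$. Near the torus, the basins of SS and APS therefore have zero volume, while that of GSS has full volume. This accounts for the observation that GSS is the easiest of the three to produce \cite{ZYW}. For heavy boards we can also describe the basin far from the torus.

\textbf{Result 4.} \emph{Replace $(M,C,K)$ by $(M,C,K)/\beta$, and fix a compact range of initial amplitudes above $\gamma$. If $C+q(M-K)$ is positive definite, then for small $\beta$ almost every solution of Eq.~(\ref{amp}) starting in this range converges to a balanced state. If the matrix has a negative eigenvalue, the balanced state with $\theta_1=\dots=\theta_L$ is unstable for small $\beta$.}

\emph{Proof.} The coupling is now $\beta Y$. At $\beta=0$, the torus $|z_{aj}|=A_*$ attracts the given range exponentially and carries a rigid rotation. We use the persistence theorem for normally attracting manifolds with neutral tangential dynamics \cite{HPS}. For small $\beta$ it provides a unique nearby invariant torus, smooth to any fixed order in the phases and in $\beta$. Its stable fibers form a $C^1$ foliation, and each orbit in the range approaches one orbit on the torus. By uniqueness, this torus inherits the exchange symmetries and contains the balanced states.

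Let $\vartheta_{aj}=\Theta_a\pm\psi_a$ be the phases of the two metronomes on layer $a$, and put $\hat s_a=e^{i\Theta_a}\cos\psi_a$. On the invariant torus,
\[
|z_{aj}|=A_*-\frac{\beta A_*}{\nu}\re\!\left[(Y\hat s)_ae^{-i\vartheta_{aj}}\right]+O(\beta^2).
\]
Inserting this into the phase equations gives
\[
\dot\vartheta_{aj}=\im f(A_*)-\beta\,\im\!\left[(1+iq)(Y\hat s)_ae^{-i\vartheta_{aj}}\right]+O(\beta^2),
\]
and therefore
\begin{equation}\label{psi}
\dot\psi_a=\beta\sin\psi_a\,\re\!\left[(1+iq)(Y\hat s)_ae^{-i\Theta_a}\right]+\beta^2\rho_a .
\end{equation}
The remainder $\rho_a$ is bounded in $C^1$. It vanishes at $\sin\psi_a=0$ by symmetry, and at $\hat s=0$ because the balanced states are exact solutions.

These two facts imply $|\rho_a\cot\psi_a|=O(|\hat s|^2)$. If $|\hat s_a|\le1/2$, both factors are $O(|\hat s|)$. Otherwise $\rho_a\cot\psi_a$ is bounded and $|\hat s|>1/2$.

Consider now
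\[
V=\sum_a\ln\sin^2\psi_a=\sum_a\ln\left(1-|\hat s_a|^2\right)\le0 ,
\]
a version for several layers of the logarithmic potentials known for one population of phase oscillators \cite{WS,CEM}. With $\hat s=Zp$, Eqs.~(\ref{range}) and (\ref{psi}) give
\[
\dot V=2\beta\,p^\dagger\left[C+q(M-K)\right]p+O(\beta^2|\hat s|^2).
\]
If the matrix is positive definite, then $\dot V\ge\mathrm{const}\cdot\beta|\hat s|^2$ with a positive constant for small $\beta$. On every orbit with finite $V$, the integral of $|\hat s|^2$ is thus finite, and $\hat s\to0$. Near $\hat s=0$, the quantity $-V$ is comparable to $|\hat s|^2$, so the decay is exponential. The offsets change at a rate $O(|\hat s|)$ and hence converge.

The remaining orbits lie on the hypersurfaces $\sin\psi_a=0$. The stable fibers of these hypersurfaces fill a set of zero volume, because the foliation is $C^1$.

For the last statement, linearize Eq.~(\ref{psi}) at $\psi_a=\pi/2$ with equal $\Theta_a$. The matrix is $-\beta\,\re[(1+iq)Y]+O(\beta^2)$. Since $Y$ is symmetric, Eq.~(\ref{range}) shows that the real symmetric matrix $\re[(1+iq)Y]$ is congruent to $C+q(M-K)$. A negative eigenvalue of the latter gives a growing mode. \hfill$\square$

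Without springs and with $q>0$, the condition of Result 4 always holds. In the amplitude equations, sufficiently heavy boards therefore leave the balanced states as the only outcome for almost every such start. This agrees with the requirement $q\nu\bar M<1$ for IPDS.

\section{Discussions and conclusion}

The analysis identifies the origin of the delay. The stacked geometry alone does not produce it, since two equal boards on a frictionless floor admit exact IPS. The delay comes from unequal masses and from the floor friction, in the proportions given by Eq.~(\ref{profile}). Equation (\ref{physical}) suggests a simple test: as the upper board is loaded, the delay should pass through zero and change sign.

The results have limits. The Lemma gives no explicit bound on $\epsilon$. We have not proved that the parameters of Ref.~\cite{ZYW} lie in its range, so the numbers in Sec.~IV are evaluations of leading-order formulas. Result 4 is proved for the amplitude equations only. We have not excluded locked states with unequal amplitudes below $c_*$, and the asynchronous states of Ref.~\cite{ZYW} remain to be analyzed.

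In conclusion, we have proved existence and stability criteria for the synchronous patterns of layered metronomes. For two layers on a frictionless floor, the IPDS state has an explicit delay law and a single stability threshold. For any number of layers, the delays are explicit at large friction. The SS, GSS and APS states belong to one torus, whose stability on all stacks driven above their resonances is governed by the sharp condition $0\le q\le2\sqrt2$ on the individual metronome.

\end{document}
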